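\documentclass[oneside,leqno,12pt]{article}

\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill $\Box$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{f}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gl}{\mathrm{gl}}
\renewcommand{\sl}{\mathrm{sl}}
\newcommand{\so}{\mathrm{so}}
\renewcommand{\sp}{\mathrm{sp}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Locally semisimple subalgebras of $\gl(\infty)$, $\sl(\infty)$,
$\so(\infty)$, and $\sp(\infty)$ via the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

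\begin{document}

\maketitle

\begin{abstract}
We give a short proof that every locally semisimple subalgebra of
$\gl(\infty)$, $\sl(\infty)$, $\so(\infty)$, or $\sp(\infty)$ is a direct sum
of finite--dimensional simple Lie algebras and copies of $\sl(\infty)$,
$\so(\infty)$, and $\sp(\infty)$. The theorem is due to I.~Dimitrov and
I.~Penkov. Our argument uses only the trace form and textbook facts about
semisimple Lie algebras.

Key words (2020 MSC): 17B05, 17B20, and 17B65.
\end{abstract}

\section*{Introduction}

By the work of A.~Baranov, \cite{Ba}, see also \cite{BS}, there are just three
simple finitary complex Lie algebras of countably infinite dimension:
$\sl(\infty)$, $\so(\infty)$, and $\sp(\infty)$. Their locally semisimple
subalgebras, and those of $\gl(\infty)$, were determined up to isomorphism by
I.~Dimitrov and I.~Penkov in Theorem 3.1 of \cite{DP}. Such a subalgebra splits
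into simple ideals, and every infinite--dimensional one among these is on
Baranov's list. This theorem is a basic ingredient in the work of E.~Dan-Cohen
and I.~Penkov on Levi components, \cite{DaP}, and it led to S.~Markouski's
description of the locally simple subalgebras of diagonal Lie algebras,
\cite{Ma}. The purpose of this note is to give a simpler proof of it. The
further results of \cite{DP}, on the natural module and on maximal subalgebras,
are not discussed here.

The proof in \cite{DP}, which is the only earlier one known to us, rests on
E.~Dynkin's theory of the index of a subalgebra, \cite{Dy}. It first derives a
composition formula for indices from their behavior under tensor products. It
then labels the Bratteli diagram of an exhaustion by indices, shows that the
part of the diagram issuing from any vertex eventually breaks into strings, and
assembles the simple ideals from equivalence classes of paths. The ideals are
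identified with the help of Dynkin's formula for the index of a simple module
and his table of the indices of fundamental modules.

Our proof, see Theorem \ref{main}, consists of two observations.
\begin{itemize}
\item If $e,h,f$ is an $\sl(2)$--triple in $\gl(\infty)$, then $\tr h^2$ is a
positive integer, and it is additive when $h$ is split among commuting ideals.
Hence an $h$ which lies outside the sum of the locally simple ideals, and has
the least possible $\tr h^2$, never splits. But then it lies in a locally
simple ideal after all. This replaces the composition formula and the Bratteli
diagram.
\item Let a classical Lie algebra of large rank be embedded into another one of
the same series. The natural module of the larger algebra has at least as many
non--zero weights for the smaller algebra as the smaller natural module has,
and none of them is shorter. Adding up squared lengths identifies the
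embeddings which occur. This replaces Dynkin's formula and table.
\end{itemize}

The idea of descending on a positive integer attached to an invariant form
comes from \cite{DP}. Indeed, $\frac12\tr h^2$ is the Dynkin index of the
triple, and our identity (\ref{additive}) corresponds to the case of $\sl(2)$
in Proposition 2.2 of \cite{DP}. The statement of our Proposition \ref{corner}
is a variant of Proposition 2.3(i) of \cite{DP}, and the expression of the
index as a sum of squared lengths of weights is classical, cf.\ \cite{PSW}.
None of these results is used below, and neither is Baranov's classification.

\section{General preliminaries}

We work over $\C$. We view $\gl(\infty)$ as the Lie algebra of infinite
matrices with finitely many non--zero entries, i.e.\ as the union of the Lie
algebras $\gl(N)$, each placed in the upper left corner of the next.

The letter $X$ denotes one of the symbols $\sl$, $\so$, $\sp$. The subalgebra
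$\so(N)\subset\gl(N)$ is defined by the form on $\C^N$ whose Gram matrix is the
identity. For even $N$, the subalgebra $\sp(N)\subset\gl(N)$ is defined by the
form whose Gram matrix is block--diagonal with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We call these
forms and Gram matrices \emph{standard}. With these conventions there are
\emph{corner inclusions} $X(N)\subset X(N')$ for $N\leq N'$, and
$X(\infty)=\bigcup_N X(N)$ is a subalgebra of $\gl(\infty)$.

A Lie algebra is \emph{locally semisimple} (respectively, \emph{locally
simple}) if it is the union of an ascending sequence of finite--dimensional
semisimple (respectively, simple) subalgebras. A locally simple Lie algebra is
simple, because a non--zero ideal meets, and therefore contains, all but
finitely many terms of the sequence.

An element $h$ of a Lie algebra $\gf$ is \emph{neutral} if $h\neq0$ and there
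are $e,f\in\gf$ with
\[
[h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h.
\]
The coroots of a finite--dimensional simple Lie algebra are neutral. The image
of a neutral element under a homomorphism is neutral or zero.

The trace form $(x,y):=\tr(xy)$ on $\gl(\infty)$ is symmetric and invariant. A
triple $e,h,f$ in $\gl(\infty)$ as above lies in some $\gl(N)$ and makes $\C^N$
an $\sl(2)$--module, so $h$ is diagonalizable with integer eigenvalues. Thus
\begin{equation}\label{integer}
(h,h)\in\Z_{>0}\qquad\text{for every neutral element } h.
\end{equation}

Apart from this we use the following standard finite--dimensional facts, see
\cite{H}. A semisimple Lie algebra is the direct sum of its simple ideals, its
modules are completely reducible, and a simple module is determined by its
highest weight. The invariant bilinear forms on a simple Lie algebra are
proportional. Up to isomorphism, all but finitely many simple Lie algebras are
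of the form $X(N)$. The weight lattices of the latter are recalled in the next
section.

\section{Injections of classical Lie algebras}

\begin{prop}\label{corner}
Let $N\geq10$, and let $\phi:X(N)\to X(N')$ be an injective homomorphism such
that
\begin{equation}\label{forms}
\tr\big(\phi(x)\phi(y)\big)=c\,\tr(xy)\qquad\text{for all } x,y\in X(N),
\end{equation}
where $0<c\leq1$. Then there is an automorphism $\sigma$ of $X(N')$, preserving
the trace form, such that $\sigma\circ\phi$ is the corner inclusion.
\end{prop}

\begin{proof}
Let $U=\C^N$ be the natural $X(N)$--module, and let $M$ be $\C^{N'}$ with
$X(N)$ acting through $\phi$. Fix a Cartan subalgebra $\gt\subset X(N)$ and put
$l=\dim\gt$, so that $l\geq5$. The non--zero weights of $U$ are
$\eps_1,\dots,\eps_{l+1}$ for $X=\sl$, and $\pm\eps_1,\dots,\pm\eps_l$
otherwise. Denote their number by $m$. We measure lengths of weights by the
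form on $\gt^*$ dual to the trace form on $\gt$.

\medskip\noindent
(a) \emph{The shortest non--zero integral weights are exactly the $\pm\eps_i$.}

For $X=\so$ or $\sp$, an integral weight is $\mu=\sum a_i\eps_i$ with all $a_i$
in $\Z$ or (for $\so$ only) all $a_i$ in $\frac12+\Z$, and
$2|\mu|^2=\sum a_i^2$. In the second case this sum is at least $l/4>1$, so the
claim is clear. For $X=\sl$ we have $\mu=\sum a_i\eps_i$ with $a_i\in\Z$, and
$N|\mu|^2=\sum_{i<j}(a_i-a_j)^2$. Suppose that $\mu\neq0$ and that the maximum
of the $a_i$ is attained $p$ times. Then $0<p<N$ and
$N|\mu|^2\geq p(N-p)\geq N-1$. Equality throughout means that $p$ is $1$ or
$N-1$ and that the remaining $a_i$ are one less than the maximum, i.e.\ that
$\mu=\pm\eps_i$ for some $i$.

\medskip\noindent
(b) \emph{If $\mu_1,\dots,\mu_k$ are the non--zero weights of $M$, listed with
multiplicity, then $k\geq m$.}

These weights span $\gt^*$, since $\phi$ is injective. For $X=\sl$ their sum is
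zero, so $k\geq l+1$. For $X=\so$ or $\sp$ the module $M$ is self--dual, so
they come in opposite pairs and $k\geq2l$.

\medskip
Now put $x=y$ in (\ref{forms}) and sum over an orthonormal basis of $\gt$. The
result is
\[
|\mu_1|^2+\dots+|\mu_k|^2=c\,m\,|\eps_1|^2\leq m\,|\eps_1|^2.
\]
By (a) and (b), this forces $k=m$ and each $\mu_j$ to be one of the
$\pm\eps_i$. The only dominant weights among the $\pm\eps_i$ are the highest
weights of $U$ and $U^*$, and each of these two modules already has $m$
non--zero weights. Hence $M$ is the direct sum of a trivial module $Z$ and a
single copy of $U$ or $U^*$. For $X=\so$ or $\sp$ we have $U^*\cong U$. For
$X=\sl$, composing $\phi$ with the automorphism $y\mapsto-y^{\mathsf T}$, which
preserves the trace form, replaces $M$ by $M^*$. So we may assume that
$M=U\oplus Z$.

In a basis of $M$ consisting of the standard basis of $U$ followed by a basis
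of $Z$, the map $\phi$ is the corner inclusion. For $X=\sl$ we let $\sigma$ be
this change of basis. For $X=\so$ or $\sp$ we can do the same once the new
basis has the standard Gram matrix, which is arranged as follows. Since
$X(N)U=U$ and $X(N)Z=0$, the subspaces $U$ and $Z$ are orthogonal for the form
on $M$, so the form is non--degenerate on each of them. On $U$ it is a multiple
of the standard form by Schur's lemma, and we make the multiple $1$ by
rescaling the embedding of $U$ into $M$. In $Z$ we choose any basis with the
standard Gram matrix.
\end{proof}

\section{Locally semisimple subalgebras}

\begin{theo}[Dimitrov--Penkov]\label{main}
Let $\gg$ be $\gl(\infty)$, $\sl(\infty)$, $\so(\infty)$, or $\sp(\infty)$. The
following conditions on a subalgebra $\gs\subset\gg$ are equivalent:
\begin{itemize}
\item[\rm(i)] $\gs$ is locally semisimple;
\item[\rm(ii)] $\gs$ is a direct sum of at most countably many simple ideals,
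each of which is finite--dimensional or isomorphic to one of $\sl(\infty)$,
$\so(\infty)$, $\sp(\infty)$.
\end{itemize}
\end{theo}

\begin{proof}
Assume (ii). Number the summands, and write the $i$--th one as the union of
finite--dimensional simple subalgebras $\gk^i_1\subset\gk^i_2\subset\cdots$.
Then $\gs$ is the ascending union of the semisimple subalgebras
$\bigoplus_{i\leq n}\gk^i_n$.

Assume now (i), and write $\gs$ as the union of finite--dimensional semisimple
subalgebras $\gs_1\subset\gs_2\subset\cdots$. Since $\gs\subset\gl(\infty)$,
the form $(\cdot,\cdot)$ is defined on $\gs$ and satisfies (\ref{integer}).

\medskip\noindent
\emph{Step 1: $\gs$ is the direct sum of its locally simple ideals.}

Let $\ga$ be the sum of these ideals. They are simple, so they commute pairwise
and have zero center. Hence their sum is direct, and there are at most
countably many of them because $\dim\gs$ is at most countable.

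Suppose that $\ga\neq\gs$. Then some simple ideal of some $\gs_n$ is not
contained in $\ga$. It therefore meets $\ga$ in zero, and its coroots lie
outside $\ga$. So $\gs$ has neutral elements outside $\ga$, and by
(\ref{integer}) we can choose one, $h$, with $(h,h)$ minimal. Choose
corresponding elements $e,f\in\gs$, and choose $n_0$ with $e,h,f\in\gs_{n_0}$.

Fix $n\geq n_0$. Let $h_1,\dots,h_r$ be the non--zero components of $h$ in the
simple ideals of $\gs_n$, and let $e_i,f_i$ be the components of $e,f$ in the
same ideals. Each $h_i$ is neutral. For $i\neq j$ we have
$(h_i,h_j)=([e_i,f_i],h_j)=(e_i,[f_i,h_j])=0$, so
\begin{equation}\label{additive}
(h,h)=(h_1,h_1)+\dots+(h_r,h_r).
\end{equation}
If $r>1$, then (\ref{integer}) and (\ref{additive}) give $(h_i,h_i)<(h,h)$ for
all $i$. By minimality all $h_i$ then lie in $\ga$, and so does $h$, which is
false. Thus $r=1$, i.e.\ $h$ lies in a simple ideal $\gk_n$ of $\gs_n$.

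The intersection $\gk_n\cap\gk_{n+1}$ is an ideal of $\gk_n$ containing $h$, so
$\gk_n\subset\gk_{n+1}$. Consequently $\bigcup_{n\geq n_0}\gk_n$ is a locally
simple ideal of $\gs$ containing $h$. This contradicts $h\notin\ga$.

\medskip\noindent
\emph{Step 2: an infinite--dimensional locally simple ideal $\gk$ of $\gs$ is
isomorphic to $\sl(\infty)$, $\so(\infty)$, or $\sp(\infty)$.}

Write $\gk$ as the union of finite--dimensional simple subalgebras
$\gk_1\subset\gk_2\subset\cdots$. Their dimensions are unbounded. Passing to a
subsequence, which does not change the union, we obtain isomorphisms
$\theta_n:\gk_n\to X(N_n)$ with one and the same $X$ and with
$10\leq N_1<N_2<\cdots$. As $\gk_n$ is simple, there is a scalar $d_n$ such
that
\[
(x,y)=d_n\tr\big(\theta_n(x)\theta_n(y)\big)\qquad\text{for all } x,y\in\gk_n.
\]
Take $x=y=h$, where $\theta_n(h)$ is the coroot of $\eps_1-\eps_2$. The trace
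on the right is $2$ for $X=\sl$ and $4$ otherwise, so $4d_n\in\Z_{>0}$ by
(\ref{integer}). Every sequence of positive integers has a non--decreasing
subsequence, so we may also assume that $d_1\leq d_2\leq\cdots$.

Proposition \ref{corner} now applies to $\phi=\theta_{n+1}\circ\theta_n^{-1}$,
with $c=d_n/d_{n+1}$. Replacing $\theta_{n+1}$ by $\sigma\circ\theta_{n+1}$
leaves $d_{n+1}$ unchanged and makes $\theta_{n+1}$ an extension of $\theta_n$.
After this is done for $n=1,2,\dots$ in turn, the maps $\theta_n$ combine into
an isomorphism of $\gk$ onto $\bigcup_n X(N_n)=X(\infty)$.
\end{proof}

The embedding of $\gs$ into $\gl(\infty)$ entered the proof only through the
form $(\cdot,\cdot)$ and its property (\ref{integer}). We therefore obtain an
intrinsic version of the theorem.

\begin{corollary}\label{intrinsic}
A locally semisimple Lie algebra $\gs$ is isomorphic to a subalgebra of
$\gl(\infty)$ if and only if it carries an invariant symmetric bilinear form
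such that $(h,h)\in\Z_{>0}$ for every neutral $h\in\gs$.
\end{corollary}

\begin{proof}
On a subalgebra of $\gl(\infty)$ the trace form has this property. Conversely,
given such a form, Steps 1 and 2 show that $\gs$ is a direct sum as in Theorem
\ref{main}(ii). Such a sum embeds into $\gl(\infty)$ by letting its summands
act on pairwise disjoint sets of basis vectors.
\end{proof}

\noindent\textbf{Example.} In Corollary \ref{intrinsic} one cannot replace
$\Z_{>0}$ by the positive rationals. Let $\gs_n$ be the direct sum of $2^n$
copies of $\sl(2)$, and embed $\gs_n$ into $\gs_{n+1}$ by
$(x_1,x_2,\dots)\mapsto(x_1,x_1,x_2,x_2,\dots)$. The forms
$2^{-n}\sum_i\tr(x_iy_i)$ are compatible. They define an invariant form on
$\gs=\bigcup_n\gs_n$ for which $(h,h)$ is a positive rational number whenever
$h$ is neutral. A non--zero ideal of $\gs$ contains a summand of some $\gs_n$,
hence the two corresponding summands of $\gs_{n+1}$, and these generate two
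commuting non--zero ideals of $\gs$. So $\gs$ has no simple ideal, and by
Theorem \ref{main} it does not embed into $\gl(\infty)$.

\end{document}
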